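# A short proof of global well-posedness for the Fisher–KPP free boundary problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Brunet and Penington proved that the free boundary problem describing the hydrodynamic limit of branching Brownian motion with selection has a unique global classical solution. We give a short, self-contained proof of their theorem in full generality. The solution is constructed by monotone iteration and a weak limit. Uniqueness, comparison and continuity of the free boundary all follow from one elementary maximum principle.

## 1. Introduction

Write $H=\mathbb R\times(0,\infty)$ and $Lu=u_t-u_{xx}-u$. Call $v:\mathbb R\to[0,1]$ *admissible* if it is non-increasing, with $v(-\infty)=1$ and $v(+\infty)=0$. Put
$$\mu_0=\inf\{x:v(x)<1\}\in\{-\infty\}\cup\mathbb R .$$
The problem is
$$
\begin{cases}
Lu=0 & \text{for } t>0,\ x>\mu_t,\\
u=1 & \text{for } t>0,\ x\le \mu_t,\\
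u_x(\mu_t,t)=0 & \text{for } t>0,\\
u(\cdot,t)\to v & \text{in } L^1_{\rm loc}\text{ as } t\downarrow0 .
\end{cases}\tag{FBP}
$$
As in [1], a *classical solution* is a pair of continuous functions $u:H\to[0,1]$ and $\mu:(0,\infty)\to\mathbb R$ such that $u$ is $C^{2,1}$ on $\{x>\mu_t\}$ and (FBP) holds. No continuity of $u_x$ at the boundary is assumed.

**Theorem** ([1, Theorem 1.1]). *For every admissible $v$, (FBP) has a unique classical solution $(u,\mu)$. Moreover:*

1. *$u(\cdot,t)\in C^1(\mathbb R)$ for every $t>0$, and $u_x\in C(H)$.*
2. *If $v^1\le v^2$ are admissible, the corresponding solutions satisfy $u^1\le u^2$ and $\mu^1\le\mu^2$.*
3. *As $t\downarrow0$, we have $\mu_t\to\mu_0$, and $u(x,t)\to v(x)$ at every continuity point of $v$.*

Item 3 is stated separately in [1]. Our references to that paper use the numbering of its May 2018 version.

### Previous work

The connection with branching Brownian motion with selection was proved in [2]. Local existence for regular data is due to Lee (see [1, §2]). The theorem was proved in [1] using the Fisher–KPP equations $u_t=u_{xx}+u-u^n$, and recent work such as [4] still takes it from there.

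Berestycki, Brunet, Nolen and Penington [3] treat a radial analogue. Their proofs of existence and boundary continuity build on [1]. Their uniqueness proof combines a viscosity-type comparison with the two splitting schemes used in [1].

A second line of work concerns the inverse first-passage problem, in which $e^{-t}u$ is the survival distribution for an exponential passage time. Chadam, Chen, Cheng and Saunders proved existence and uniqueness of viscosity solutions [5] and a continuity theorem for the boundary [6]. Ekström and Janson [8] gave an approach by optimal stopping. Lemma 2.1 of Chen, Chadam and Saunders [7] combines [5, 6] with parabolic Hölder estimates to obtain a classical solution, with a continuous boundary when $\mu_0$ is finite. These papers allow much more general passage-time laws. The classical solutions of [6, 7] are, by definition, more regular at the boundary and at $t=0$ than those considered here.

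### What is new

The contribution is the proof. It uses no result from the papers above. It needs no probability, viscosity solutions, time discretisation, or parabolic Hölder or Sobolev estimates.

| Step | In [1] | Here |
|---|---|---|
| Basic tool | Feynman–Kac formulas with stopping times and discontinuous data (§§3, 7) | Lemma 1, by calculus at a maximum point |
| Uniqueness and comparison | Upper and lower splitting schemes, with error estimates (§6) | Lemma 1 applied to a difference of solutions |
| Continuity of $u_x$ | Requires boundary continuity and a proof that $u_n^n\to1$ inside $\{u=1\}$ (§§4, 5) | Immediate, since the source term is bounded |
| Continuity of $\mu$ | Semigroup property, increment bound, left limits, spatial analyticity (§§4, 5) | Lemma 1 applied with two explicit linear solutions |

The main simplification is in uniqueness. Every classical solution is automatically non-increasing in $x$. So wherever $u^1=1$, the difference $u^1-u^2$ has non-negative slope, and a small tilt prevents it from having a maximum there. Thus two solutions can be compared directly, without comparing their boundaries first.

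The underlying devices are classical. Penalisation and barriers that force contact with the obstacle are standard for obstacle problems [9], and a linear solution touching $1$ is also used in [1, Proposition 5.1]. Boundedness of the penalty term is the source of $C^1$ regularity in [7] as well. For monotone iteration see [11]. Lemma 5 is an explicit case of the strong maximum principle.

### Notation and standard facts

Let $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$ and $P_tf=p_t*f$, with $P_0f=f$. For a bounded Borel function $g$ on $H$ and $\lambda\ge0$, set
$$K_\lambda g(\cdot,t)=\int_0^t e^{-\lambda(t-s)}P_{t-s}\,g(\cdot,s)\,ds .$$
We use the elementary properties of the heat kernel, including Duhamel's formula $(\partial_t-\partial_x^2)K_0g=g$ in distributions. We also use three textbook facts:

* A bounded sequence in $L^\infty(H)$ has a weak-$*$ convergent subsequence.
* The convolution of an $L^1$ function with an $L^\infty$ function is continuous.
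* (Weyl's lemma.) A distributional solution of the heat equation on an open set is smooth [10, §§3.3, 4.4].

## 2. A maximum principle

**Lemma 1.** *Let $J\subseteq\mathbb R$ be a closed interval, possibly unbounded, let $0<s<T$, and let $R\in\mathbb R$. Let $w$ be continuous and bounded above on $J\times[s,T]$, with $w\le0$ when $t=s$ or $x\in\partial J$. Suppose that at each point $(x,t)$ where $w>0$, one of the following holds:*

*(a) $w$ is $C^{2,1}$ near $(x,t)$ and $Lw(x,t)=0$;*

*(b) $x<R$, and $w_x(x,t)$ exists and is non-negative.*

*Then $w\le0$.*

*Proof.* Suppose not. Then for small $\varepsilon>0$ the function
$$z=e^{-t}w-\varepsilon\big((x-R)^2+3t\big)$$
attains a positive maximum. At the maximum point $w>0$, so $t>s$ and $x\notin\partial J$. In case (a), maximality gives $z_t\ge0\ge z_{xx}$, whereas $z_t-z_{xx}=-\varepsilon$. In case (b), it gives $z_x=0$, whereas $z_x=e^{-t}w_x+2\varepsilon(R-x)>0$. ∎

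Alternative (b) is needed only in part (iii) of the next proposition.

## 3. Comparison and uniqueness

**Proposition 2.** *Classical solutions with admissible initial data have the following properties.*

*(i) $u(\cdot,t)$ is non-increasing.*

*(ii) $u(x,t)=1$ if and only if $x\le\mu_t$.*

*(iii) If $v^1\le v^2$, then $u^1\le u^2$ and $\mu^1\le\mu^2$.*

*In particular, (FBP) has at most one classical solution.*

*Proof.* (i) Fix $h>0$ and let $d(x,t)=u(x+h,t)-u(x,t)$. If $d(x,t)>0$, then $u(x,t)<1$. Hence $\mu_t<x<x+h$, and $Ld=0$ near $(x,t)$. For $s>0$, apply Lemma 1 with $J=\mathbb R$ to $w=d-e^{t-s}P_{t-s}[d(\cdot,s)^+]$. This gives
$$d(\cdot,t)\le e^{t-s}P_{t-s}[d(\cdot,s)^+]\qquad(t>s).$$
As $s\downarrow0$, the functions $d(\cdot,s)^+$ are bounded by $1$ and converge in $L^1_{\rm loc}$ to $(v(\cdot+h)-v)^+=0$. The right side therefore tends to $0$ pointwise, so $d\le0$.

(ii) Suppose $u(y,t)=1$ for some $y>\mu_t$. By (i), $u(\cdot,t)=1$ on $(\mu_t,y)$, so the equation gives $u_t=1$ there. Then $u$ exceeds $1$ just after time $t$, which is impossible.

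(iii) Fix $h,\eta,T>0$ and write $Af(x)=h^{-1}\int_x^{x+h}f$. The initial condition gives $A[u^i(\cdot,s)]\to Av^i$ pointwise as $s\downarrow0$.

This convergence is uniform, by Pólya's argument. Indeed, $Av^i$ is continuous with limits $1$ and $0$, so for any integer $m\ge2$ we can choose points at which it equals $1/m,\dots,(m-1)/m$. All the functions are non-increasing with values in $[0,1]$. The uniform error is therefore at most $1/m$ plus the largest error at these finitely many points.

Since $Av^1\le Av^2$, part (i) now gives an $s\in(0,T)$ such that, for all $x$,
$$u^1(x+h,s)\le A[u^1(\cdot,s)](x)\le A[u^2(\cdot,s)](x)+\eta\le u^2(x,s)+\eta .$$
We apply Lemma 1 on $\mathbb R\times[s,T]$ with
$$w(x,t)=u^1(x+h,t)-u^2(x,t)-\eta e^t,\qquad R=\max_{[s,T]}\mu^1 .$$
We have just shown that $w(\cdot,s)\le0$. At a point where $w>0$ we have $u^2(x,t)<1$, and so $x>\mu^2_t$. There are two cases.

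* If $x+h>\mu^1_t$, then (a) holds.
* If $x+h\le\mu^1_t$, then $x<R$ and $u^1_x(x+h,t)=0$. (When $x+h=\mu_t^1$, this is the boundary condition.) Thus $w_x=-u^2_x\ge0$ by (i), and (b) holds.

Hence $w(\cdot,T)\le0$. Letting $h,\eta\downarrow0$ gives $u^1(\cdot,T)\le u^2(\cdot,T)$, and then $\mu^1_T\le\mu^2_T$ by (ii). ∎

## 4. Construction of $u$

**Proposition 3.** *For admissible $v$ there is a continuous function $u:H\to[0,1]$, non-increasing in $x$, such that*
$$P_tv\le u(\cdot,t)\le e^tP_tv. \tag{1}$$
*The derivative $u_x$ exists and is continuous on $H$. On the open set $\{u<1\}$, the function $u$ is smooth and $Lu=0$.*

*Proof.* **Step 1: approximation.** For $n\ge1$ we solve $u_t=u_{xx}+\min\{u,n(1-u)\}$. Adding $nu$ to both sides makes the nonlinearity non-decreasing, which leads to the order-preserving map
$$\Phi w=e^{-nt}P_tv+K_n\min\{(n+1)w,\,n\}.$$
Let $\mathcal M$ be the set of Borel functions $w$ on $H$ that are non-increasing in $x$ and satisfy $0\le w\le\min\{1,e^tP_tv\}$. Then $\Phi$ maps $\mathcal M$ into itself. Indeed, $P_t$ preserves non-negativity and monotonicity, and the two terms of the minimum in $\Phi$ give
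$$\Phi w\le e^{-nt}\Big(1+\int_0^t(n+1)e^{(n+1)s}ds\Big)P_tv=e^tP_tv,
\qquad \Phi w\le e^{-nt}+\int_0^tne^{-n(t-s)}ds=1 .$$
The iterates $\Phi^k0$ thus increase to some $u_n\in\mathcal M$, and $u_n=\Phi u_n$ by monotone convergence.

The semigroup law and Fubini's theorem give
$$nK_0[e^{-nt}P_tv]=(1-e^{-nt})P_tv,\qquad nK_0K_n=K_0-K_n.$$
Applying $\mathrm{Id}+nK_0$ to $u_n=\Phi u_n$ and rearranging, we obtain
$$u_n=P_tv+K_0g_n,\qquad g_n=\min\{u_n,\,n(1-u_n)\}\in[0,1]. \tag{2}$$

**Step 2: the limit.** Pass to a subsequence along which $g_n\to g$ weak-$*$ in $L^\infty(H)$, where $0\le g\le1$. For each $(x,t)$, the number $K_0g_n(x,t)$ is the integral of $g_n$ against a fixed $L^1$ function. So $u_n$ converges at every point to
$$u:=P_tv+K_0g .$$
Since $u\in\mathcal M$ and $g\ge0$, (1) holds. At each point where $u<1$ we have $g_n=u_n$ for large $n$. By dominated convergence, $g=u$ almost everywhere on $\{u<1\}$. We will not need to identify $g$ anywhere else.

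**Step 3: regularity.** Fix $T>0$, extend $g$ by zero to $t\le0$, and put $k(x,t)=p_t(x)\mathbf 1_{\{0<t<T\}}$. For $t<T$, the function $K_0g$ is the convolution $k*g$ in $\mathbb R^2$. Both $k$ and $k_x$ lie in $L^1(\mathbb R^2)$, because $\|p_t\|_1=1$ and $\|p_t'\|_1=(\pi t)^{-1/2}$. Hence $k*g$ and $k_x*g$ are continuous, and by Fubini's theorem the second is the $x$-derivative of the first. As $P_tv$ is smooth on $H$, both $u$ and $u_x$ are continuous on $H$.

On the open set $\{u<1\}$ we have $u_t-u_{xx}=g=u$ in distributions. So $e^{-t}u$ solves the heat equation there, and it is smooth by Weyl's lemma. ∎

## 5. The free boundary

Let $u$ be given by Proposition 3, and for $t>0$ define $\mu_t=\inf\{x:u(x,t)<1\}$. By (1),
$$u>0,\qquad u(-\infty,t)=1,\qquad u(+\infty,t)=0 .$$
In particular $\mu_t<\infty$. By monotonicity and continuity, $u(x,t)=1$ exactly when $x\le\mu_t$.

We must show that $\mu$ is finite and continuous. The first lemma below prevents jumps to the left. The second says that the boundary cannot get past a point without first reaching it.

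**Lemma 4.** *Let $0<s<t$, $b\in\mathbb R$ and $0<h\le\pi$. If*
$$u(b,s)\ge e^{-3(t-s)/4}\qquad\text{and}\qquad u(b,r)\ge\cos(h/2)\quad\text{for all }r\in[s,t],$$
*then $\mu_t\ge b-h$.*

*Proof.* On $[b-2h,b]\times[s,t]$, the function
$$\psi(x,r)=e^{-3(t-r)/4}\cos\frac{x-b+h}{2}$$
satisfies $L\psi=0$ and $\psi\le1$. Since $u(x,r)\ge u(b,r)$ on this rectangle, the hypotheses give $\psi\le u$ on its bottom and on its two sides. Where $\psi>u$ we have $u<1$, so $L(\psi-u)=0$. Lemma 1 gives $\psi\le u$. In particular $u(b-h,t)\ge\psi(b-h,t)=1$. ∎

**Lemma 5.** *If $0<s<t$ and $b<\mu_t$, then $u(b,r)=1$ for some $r\in[s,t)$.*

*Proof.* Otherwise $u<1$ on $[b,\infty)\times[s,t)$, so $\rho=-u_x\ge0$ solves $L\rho=0$ there. Since $u(b,s)>0=u(+\infty,s)$, there is a continuous $\varphi\not\equiv0$, with compact support in $(b,\infty)$, such that $0\le\varphi\le\rho(\cdot,s)$. For $x\ge b$ and $r\ge s$ put
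$$q(x,r)=e^{r-s}\big[P_{r-s}\varphi(x)-P_{r-s}\varphi(2b-x)\big].$$
Then $Lq=0$ for $r>s$, $q(b,\cdot)=0$ and $q(\cdot,s)=\varphi$. Also $q(x,t)>0$ for $x>b$, because $|x-y|<|2b-x-y|$ whenever $x,y>b$.

Lemma 1, applied to $q-\rho$ for each $T\in(s,t)$, gives $q\le\rho$ on $[b,\infty)\times[s,t)$. Since $\rho$ is continuous on $H$, we get $\rho(x,t)\ge q(x,t)>0$ for all $x>b$. This is impossible, because $u(\cdot,t)=1$ on $(b,\mu_t)$. ∎

### Proof of the theorem

**Finiteness of $\mu$.** Given $t>0$, apply Lemma 4 with $s=t/2$ and $h=\pi$. The second hypothesis is automatic. The first holds for sufficiently negative $b$, since $u(-\infty,s)=1$. Hence $\mu_t>-\infty$.

**Continuity of $\mu$.** Fix $t_0\ge0$. As $t\to t_0$ through positive times,
$$\lim u(b,t)=1\ \text{ if } b<\mu_{t_0},\qquad \lim u(b,t)<1\ \text{ if } b>\mu_{t_0}. \tag{3}$$
For $t_0>0$ this follows from the continuity of $u$. For $t_0=0$ it follows from (1), which shows that the limit is $\frac12\big(v(b-)+v(b+)\big)$.

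The second part of (3) gives $\limsup_{t\to t_0}\mu_t\le\mu_{t_0}$. This already settles the case $t_0=0$, $\mu_0=-\infty$.

In the remaining cases, fix $b<\mu_{t_0}$ and $h\in(0,\pi]$. By (3), there is an open interval $I\ni t_0$ such that $u(b,r)\ge\cos(h/2)$ for all positive $r\in I$.

* If $t_0>0$, Lemma 5 provides $s\in I\cap(0,t_0)$ with $u(b,s)=1$. Lemma 4 gives $\mu_t\ge b-h$ for all $t\in I\cap(s,\infty)$, which is a neighbourhood of $t_0$.
* If $t_0=0$, take any positive $t\in I$. By (3), $u(b,s)\ge e^{-3(t-s)/4}$ for all small $s>0$. Again Lemma 4 gives $\mu_t\ge b-h$.

Letting $b\uparrow\mu_{t_0}$ and $h\downarrow0$ yields $\liminf_{t\to t_0}\mu_t\ge\mu_{t_0}$. Thus $\mu$ is continuous on $(0,\infty)$, and $\mu_t\to\mu_0$ as $t\downarrow0$.

**Conclusion.** By Proposition 3, $u$ is smooth and $Lu=0$ on $\{x>\mu_t\}$, and item 1 holds. Since $u(\cdot,t)$ is $C^1$ and equals $1$ on $(-\infty,\mu_t]$, we have $u_x(\mu_t,t)=0$. By (1), $u(\cdot,t)\to v$ in $L^1_{\rm loc}$ and at every continuity point of $v$. So $(u,\mu)$ is a classical solution satisfying items 1 and 3. Proposition 2 gives uniqueness and item 2. ∎

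**Remark.** The argument also recovers the Fisher–KPP approximation of [1]. By the usual comparison principle, the solutions $u_n$ of $u_t=u_{xx}+u-u^n$ with initial datum $v$ lie in $\mathcal M$. They satisfy (2) with $g_n$ replaced by $u_n-u_n^n\in[0,1]$. In Step 2 we still have $g_n\to u$ wherever $u<1$, and the rest of the proof is unchanged. By uniqueness, the whole sequence converges pointwise to the solution of (FBP).
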